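\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ddbar}{\partial\overline{\partial}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Xo}{X^{\circ}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\HB}{\overline{\mathfrak H}^{BB}}
\DeclareMathOperator{\Kod}{Kod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\F{\mathcal F}
\def\D{\mathbb D}

\begin{document}

\title[Foliations with pseudoeffective conormal bundle]{A direct proof of the structure theorem for codimension 1 foliations with pseudoeffective conormal bundle}
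\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a codimension $1$ holomorphic foliation on a projective manifold. Touzet proved that if its conormal bundle, or its logarithmic conormal bundle, is pseudoeffective of Kodaira dimension $-\infty$, then $\F$ comes from a tautological foliation on an irreducible quotient of a polydisk. We give one short proof of both statements. The transverse hyperbolic metric is obtained from a scalar elliptic equation and an integration by parts. Neither the singularities nor the dynamics of $\F$ have to be studied.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\sloppy
\tableofcontents

\section{Introduction}

Let $X$ be a connected complex projective manifold and $\F$ a codimension $1$ holomorphic foliation on $X$, possibly singular. The one forms vanishing on the leaves make up an invertible subsheaf $N_\F^*\subset\Omega_X^1$, the {\bf conormal bundle}. We write $\Kod$ for the Kodaira dimension of a line bundle. A line bundle is {\bf pseudoeffective} ({\it psef}) if it has a singular metric with plurisubharmonic ({\it psh}) local weights. Equivalently, its class lies in the closed cone spanned by the effective divisors \cite{de92}.

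A {\it psef} conormal bundle may have Kodaira dimension $-\infty$. The standard examples live on quotients $\HH=\D^n/\Gamma$ of a polydisk, $n\geq2$, by a cocompact torsion free irreducible lattice $\Gamma\subset(\Aut\D)^n$. For any lattice $\Gamma$, the $n$ foliations $dz_j=0$ descend to $\HH$, where they are called {\bf tautological}. By the main theorem of \cite{to16}, they account for all examples.

\begin{THM}[Touzet]\label{main}
Suppose that $N_\F^*$ is pseudoeffective and that $\Kod N_\F^*=-\infty$. Then there are an irreducible lattice $\Gamma\subset(\Aut\D)^n$ with $n\geq 2$, a morphism $\Psi:X\to\HH=\D^n/\Gamma$ and a tautological foliation $\mathcal G$ on $\HH$ such that $\F=\Psi^*\mathcal G$.
\end{THM}

In the logarithmic version, the target is the Baily--Borel compactification $\HB$.

\begin{THM}[Touzet]\label{mainlog}
Let $H$ be a reduced normal crossing divisor whose components are $\F$-invariant. Suppose that $L=N_\F^*\otimes\mathcal O(H)$ is pseudoeffective and that $\Kod L=-\infty$. Then there are an irreducible arithmetic lattice $\Gamma\subset(\Aut\D)^n$ with $n\geq2$, a morphism $\Psi:X\to\HB$ and a tautological foliation $\mathcal G$ such that $\F=\Psi^*\mathcal G$. Moreover $\Psi(X\setminus H)\subset\HH$.
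\end{THM}

\begin{remark}
Because of its last assertion, theorem \ref{mainlog} contains theorem \ref{main} as the case $H=\emptyset$. We only prove theorem \ref{mainlog}.
\end{remark}

Here is the idea when $H=\emptyset$ and $L$ is nef and not numerically trivial. Let $m=\dim X$ and fix a K\"ahler form $\theta$, with trace operator $\Lambda$. A metric on $L$, with weight $\varphi$ in a local generator $\omega$, determines two global $(1,1)$ forms: its curvature $\Theta=i\ddbar\varphi$, and $\eta=ie^{\varphi}\omega\wedge\overline\omega$. The form $\eta$ is a transverse hyperbolic metric as soon as $\Theta=\eta$ and $\omega$ is closed for the Chern connection $\nabla$. This system is overdetermined, so we solve only the trace of its first equation,
\begin{equation}\label{trace}
\Lambda(\Theta-\eta)=0 .
\end{equation}
This has the form $\Delta u+c=We^u$ with $c>0$ and $W\geq0$, and it has a smooth solution by the method of sub- and supersolutions. An integration by parts then gives
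$$\|\Theta-\eta\|^2+2\|\nabla\omega\|^2+\int_X\Theta^2\wedge\theta^{m-2}=0 .$$
The last term is non negative because $L$ is nef, so all three terms vanish.

In general, a lemma of linear algebra removes from $L$ an effective $\Q$-divisor $N$ so that the last term is still non negative. A single sequence of cut-off functions then handles both $N$ and $H$. The resulting metric comes with explicit upper and lower bounds, and these are all we need to know at infinity. A Liouville argument shows that its monodromy is Zariski dense and does not come from a curve. The theorem of Corlette and Simpson then supplies the lattice.

The original proof occupies the two papers \cite{to13,to16}. The later works \cite{lprt,prt} develop the theory of transversely hyperbolic foliations, and \cite{prt} extends the factorization to K\"ahler manifolds. They take the transverse structure as given or quote it from \cite{to13}. The present proof differs from the original one in three ways.

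\begin{itemize}
\item In \cite{to13,to16} the transverse metric is a fixed point in a space of invariant currents. Its construction relies on Demailly's integrability theorem for singular metrics, on the divisorial Zariski decomposition and on local first integrals at the singular points. None of these is used here.
\item The completeness of the developing map, the connectedness of its fibers and the quasi-minimality of $\F$ are replaced by lemmas \ref{firstintegral} and \ref{liouville}.
\item The logarithmic case needs no separate treatment. We do not distinguish KLT from strict log-canonical foliations, and we use neither linearization of singularities nor Dulac transforms.
\end{itemize}

Besides standard tools, we quote three results: the factorization theorem for affine representations (theorem \ref{affine}), the Corlette--Simpson theorem (theorem \ref{CS}), and the classical theory of arithmetic quotients (theorem \ref{arith}). They also underlie \cite{to16}, and none of them involves a foliation or a positivity assumption. No result of \cite{to13,to16} is used.

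Several ideas are borrowed. Equation (\ref{trace}) is the Hitchin--Simpson equation of the Higgs bundle $L\oplus\mathcal O_X$, and the vanishing above is the equality case of Simpson's Bogomolov--Gieseker inequality \cite{hi,si}, written out in scalar form. Higgs bundles have also been used by Langer to bound line subbundles of cotangent sheaves \cite{la}. Lemma \ref{bochner} is Demailly's computation \cite{de02} for a smooth metric, and a cut-off version of it appears in \cite{to16}. Lemma \ref{zariski} is the algorithm of Zariski and Fujita \cite{fu}, viewed as linear algebra as in \cite{bck}. The Zariski density of hyperbolic monodromy is known \cite[Proposition 5.5]{lprt}, and the constancy of first integrals on fibers with trivial monodromy is exploited in \cite{to16,prt}. Finally, the use of the developing map itself as a coordinate of $\Psi$ is taken from \cite{to16}.

\section{Pseudoeffective subsheaves of logarithmic one forms}

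From now on, $H$ is an invariant normal crossing divisor, possibly empty, and $L=N_\F^*\otimes\mathcal O(H)$ is {\it psef}. We assume $m=\dim X\geq2$, since on a curve $K_X+H$ has a non zero section as soon as its degree is non negative. We fix an ample divisor $A$ and a K\"ahler form $\theta\in c_1(A)$. We put $\Delta=\Lambda\, i\ddbar$, and $|\zeta|^2=\Lambda(i\zeta\wedge\overline\zeta)$ for a $(1,0)$ form $\zeta$. The letter $C$ stands for various constants.

\subsection{Notation}

Suppose that locally $H=\{z_1\cdots z_r=0\}$ and that $\sum a_jdz_j$ generates $N_\F^*$. For $i\leq r$, invariance means that $z_i$ divides $a_j$ for all $j\neq i$, and then $z_i$ does not divide $a_i$. Hence $(z_1\cdots z_r)^{-1}\sum a_jdz_j$ is a section of $\Omega^1_X(\log H)$ without zeros in codimension $1$. So $L$ is a {\bf saturated subsheaf} of $\Omega_X^1(\log H)$.

The letter $\omega$ denotes a local generator of $L$, and also the global $L^*$-valued form defined by these generators. A metric $h$ on $L$ has local weight $\varphi=-\log h(\omega,\omega)$. Where $h$ is smooth, we set
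$$\Theta_h=i\ddbar\varphi,\qquad \eta_h=ie^\varphi\omega\wedge\overline\omega,\qquad \nabla_h\beta=\partial\beta+\partial\varphi\wedge\beta,$$
$\beta$ being an $L^*$-valued form. Note that $\eta_h\wedge\eta_h=0$. For $\beta$ of type $(2,0)$, and for a real $(1,1)$ form $S$ with $\Lambda S=0$, we set
$$\|\beta\|_h^2=\int e^\varphi\beta\wedge\overline\beta\wedge\theta^{m-2},\qquad \|S\|^2=-\int S\wedge S\wedge\theta^{m-2}.$$
Both integrands are positive constant multiples of the pointwise squared norm times $\theta^m$. For $S$, this is the identity $-2\sum_{i<j}\lambda_i\lambda_j=\sum\lambda_i^2$ for eigenvalues of sum zero.

\subsection{Removing a negative part}

\begin{lemma}\label{zariski}
Let $q$ be a symmetric bilinear form on a finite dimensional $\Q$-vector space $V$, and let $(D_i)$ be a family of vectors with $q(D_i,D_j)\geq0$ for $i\neq j$. Let $\ell\in V$ belong to the closed convex cone spanned by the $D_i$ in $V\otimes\R$. Then there is a finite sum $N=\sum\nu_iD_i$, $\nu_i\in\Q_{\geq0}$, such that $q(\ell-N,D_i)\geq0$ for all $i$ and $q(\ell-N,N)=0$.
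\end{lemma}

\begin{proof}
We argue by induction on $\dim V$. If $q(\ell,D_i)\geq0$ for all $i$, take $N=0$. Otherwise, say $q(\ell,D_0)<0$. Then $q(D_0,D_0)<0$, for otherwise $q(\cdot,D_0)$ would be non negative on the cone. The orthogonal projection $p$ onto $D_0^\perp$ satisfies
$$p(\ell)=\ell-bD_0,\qquad p(D_i)=D_i+a_iD_0\quad(i\neq0),$$
with rational $b>0$ and $a_i\geq0$. For distinct $i,j\neq0$ we have
$$q(p(D_i),p(D_j))=q(D_i+a_iD_0,D_j)\geq0 .$$
Also $p(\ell)$ lies in the closed cone spanned by these $p(D_i)$. The induction hypothesis in $D_0^\perp$ gives $N'=\sum\nu_i\,p(D_i)$. Put $N=bD_0+N'$. Then $\ell-N=p(\ell)-N'$ is orthogonal to $D_0$, and both properties follow.
\end{proof}

\begin{cor}\label{reference}
There are an effective $\Q$-divisor $N=\sum\nu_iN_i$ and a singular metric $h_0$ on $L$ with local weights
\begin{equation}\label{weight}
\varphi_0=\phi_0+\sum\nu_i\log|s_i|^2,\qquad \phi_0\ \mbox{smooth},\quad N_i=\{s_i=0\},
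\end{equation}
such that the global smooth form $\alpha=i\ddbar\phi_0$ has the following properties:
\begin{enumerate}
\item $\int_X\alpha^2\wedge\theta^{m-2}\geq0$;
\item $\Lambda\alpha$ is a constant $c\geq0$, and $\alpha=0$ if $c=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply the lemma to the rational N\'eron--Severi space, the form $q(a,b)=a\cdot b\cdot A^{m-2}$, the family of all prime divisors and $\ell=L$. The class $P=L-N$ pairs non negatively with every {\it psef} class. Hence $q(P,A)\geq0$ and $q(P,P)=q(P,L)\geq0$.

For any metric of the form (\ref{weight}), $\alpha$ represents $2\pi c_1(P)$. This gives (1). By solving a Laplace equation we can multiply the metric by a smooth positive function so that $\Lambda\alpha$ is constant. The constant has the sign of $q(P,A)$. If it is zero, (1) reads $\|\alpha\|^2\leq0$.
\end{proof}

We fix $N$ and $h_0$, and write $\eta_0=\eta_{h_0}$. Note that $e^{\varphi_0}$ is locally bounded on $X$. We also fix a hypersurface $D\supset H\cup\Supp N\cup\Sing\F$ such that $L$ is trivial on
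$$\Xo=X\setminus D .$$
The universal covering of $\Xo$ is denoted by $\Xt$.

\subsection{Cut-off functions and removable singularities}

Let $s_H$, $s_D$ be the canonical sections of $\mathcal O(H)$, $\mathcal O(D)$. Choose smooth metrics on these bundles and set
$$t=-\log|s_H|^2,\qquad \tau=-\log|s_D|^2,$$
scaled so that $t\geq1$ and $\min\tau=3$. If $H=\emptyset$, we take $t$ constant. Let $\chi$ be a smooth non increasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The functions
$$\psi_k=\chi(\log\log\tau-k),\qquad k\geq1,$$
are non zero and have compact support in $\Xo$. They increase with $k$, and they equal $1$ on any given compact subset of $\Xo$ when $k$ is large.

\begin{lemma}\label{cutoff}
$\|\partial\psi_k\wedge\omega\|_{h_0}\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The form $\partial\psi_k$ is a uniformly bounded multiple of $\partial\tau/(\tau\log\tau)$, supported in $\{\log\log\tau\geq k\}$. So it is enough to show that
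$$\int_{\Xo}\frac{i\partial\tau\wedge\dbar\tau\wedge\eta_0\wedge\theta^{m-2}}{\tau^2\log^2\tau}<\infty .$$
We compute on a log resolution of $(X,D)$, in a chart where the preimage of $D$ is $\{z_1\cdots z_r=0\}$. There $\theta$ and $e^{\varphi_0}$ are bounded. The forms $\partial\tau$ and $\omega$ have bounded coefficients in the frame $dz_1/z_1,\dots,dz_r/z_r,dz_{r+1},\dots,dz_m$. The density of the integrand is thus dominated by a sum of terms
$$\frac{C}{\tau^2\log^2\tau\,\prod_{j\in J}|z_j|^2},\qquad J\subset\{1,\dots,r\},\quad |J|\leq2 .$$
Put $x_j=-\log|z_j|$, so that $\tau\geq\max(3,\sum_{j\in J}x_j-C)$. In polar coordinates, the worst case $|J|=2$ comes down to
$$\iint_{x_1,x_2\geq2}\frac{dx_1\,dx_2}{(x_1+x_2)^2\log^2(x_1+x_2)}\leq\int_4^\infty\frac{dx}{x\log^2x}<\infty .$$
\end{proof}

\begin{lemma}\label{removable}
Let $s=z_1\cdots z_r$ and let $v$ be {\it psh} on $\{s\neq0\}$ in a unit polydisk. If $v\leq C\log(2-\log|s|)$, then $v$ extends to a {\it psh} function near $0$. If $v$ is pluriharmonic and $|v|$ obeys this bound, the extension is pluriharmonic.
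\end{lemma}

\begin{proof}
Recall that a {\it psh} function which is bounded above extends across a hypersurface. This applies to $v+\delta\log|s|$ for every $\delta>0$. On the polydisk of radius $1/2$, this function is therefore at most the maximum of $v$ on the torus $\{|z_j|=1/2\mbox{ for all }j\}$. Letting $\delta\to0$ shows that $v$ is bounded above near $0$. For the last assertion, apply this to $v$ and to $-v$.
\end{proof}

\section{Existence of a transverse metric of constant curvature}

We equip $U^0=\C$ and $U^1=\D$ with the metrics
$$\varpi_0=i\,dw\wedge d\overline w,\qquad \varpi_1=\frac{2i\,dw\wedge d\overline w}{(1-|w|^2)^2}=-2i\ddbar\log(1-|w|^2).$$
Put $\varepsilon=0$ if $c=0$ and $\varepsilon=1$ if $c>0$. As in \cite{to13}, we speak of the {\bf euclidean} and of the {\bf hyperbolic} case.

\begin{THM}\label{metric}
There are a smooth function $u$ on $\Xo$, a representation $\rho$ of $\pi_1(\Xo)$ by holomorphic isometries of $U^\varepsilon$, and a $\rho$-equivariant holomorphic submersion $f:\Xt\to U^\varepsilon$ such that
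\begin{equation}\label{bounds}
f^*\varpi_\varepsilon=e^u\eta_0,\qquad -2\log t-C\leq u\leq C .
\end{equation}
In particular $f$ is a first integral of $\F$. If $\varepsilon=0$, then $u=0$.
\end{THM}

We call $f$ the {\bf developing map} and $\rho$ the {\bf monodromy}, and we write $\eta=e^u\eta_0$. The theorem follows once we find $u$ with these bounds such that $h=e^{-u}h_0$ satisfies
\begin{equation}\label{system}
\nabla_h\omega=0,\qquad\Theta_h=\varepsilon\,\eta_h\qquad\mbox{on }\Xo .
\end{equation}
Indeed, near a point of $\Xo$ take a generator $\omega=dz$, where $z$ is a submersive first integral. The first equation reads $\partial\varphi\wedge dz=0$, so the real function $\varphi$ depends only on $z$. The second reads $\varphi_{z\overline z}=\varepsilon e^\varphi$, so $ie^\varphi dz\wedge d\overline z$ has the same constant curvature as $\varpi_\varepsilon$. Thus $\eta_h$ is locally the pull-back of $\varpi_\varepsilon$ by a holomorphic submersion, which is unique up to a holomorphic isometry of $U^\varepsilon$. Analytic continuation gives $f$ and $\rho$.

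\subsection{An integration by parts}

\begin{lemma}\label{bochner}
Let $h$ be a smooth metric on $L_{|\Xo}$ and $\psi$ a smooth real function with compact support in $\Xo$. Then
$$\|\nabla_h(\psi\omega)\|_h^2+\int\psi^2\,\Theta_h\wedge\eta_h\wedge\theta^{m-2}=\|\partial\psi\wedge\omega\|_h^2 .$$
\end{lemma}

\begin{proof}
Put $\xi=\nabla_h\omega$. Since $\omega$ is holomorphic, we have $\partial\overline\xi=\ddbar\varphi\wedge\overline\omega$ and
$$i\dbar\eta_h=e^\varphi\omega\wedge\overline\xi,\qquad i\ddbar\eta_h=e^\varphi\xi\wedge\overline\xi+\Theta_h\wedge\eta_h .$$
Stokes' theorem for $\psi^2\,i\dbar\eta_h\wedge\theta^{m-2}$ gives
$$2\int e^\varphi\,\partial\psi\wedge\omega\wedge\overline{\psi\xi}\wedge\theta^{m-2}+\|\psi\xi\|_h^2+\int\psi^2\,\Theta_h\wedge\eta_h\wedge\theta^{m-2}=0 .$$
Take real parts, add $\|\partial\psi\wedge\omega\|_h^2$ to both sides, and use $\nabla_h(\psi\omega)=\psi\xi+\partial\psi\wedge\omega$.
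\end{proof}

\subsection{The case $c=0$}

Here $\Theta_{h_0}=\alpha=0$ on $\Xo$. By lemmas \ref{bochner} and \ref{cutoff}, $\|\nabla_{h_0}(\psi_k\omega)\|_{h_0}\to0$. So $\nabla_{h_0}\omega=0$, and (\ref{system}) holds with $u=0$.

\subsection{The case $c>0$}

The functions $W_k=\psi_k^2\,\Lambda\eta_0$ are smooth on the whole of $X$. They are non negative, not identically zero, and increase with $k$. We consider on $X$ the equation
\begin{equation}\label{KW}
\Delta u_k+c=W_ke^{u_k}.
\end{equation}

\smallskip\noindent{\it Step 1: existence and upper bound.}
We use the method of sub- and supersolutions \cite[\S9]{kw}. It says that if $u_-\leq u_+$ are smooth functions with $\Delta u_-+c\geq W_ke^{u_-}$ and $\Delta u_++c\leq W_ke^{u_+}$, then (\ref{KW}) has a smooth solution between them.

Choose $a>0$ such that $aW_1$ has mean value $c$, and solve $\Delta u_++c=aW_1$. After adding a constant to $u_+$ we have $e^{u_+}\geq a$. Then $u_+$ is a supersolution for every $k$. For each $k$, a sufficiently negative constant is a subsolution. We obtain solutions $u_k\leq\max u_+$.

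\smallskip\noindent{\it Step 2: lower bound.}
Where $H=\{z_1\cdots z_r=0\}$, the form $\partial t+\sum_{j\leq r}dz_j/z_j$ is smooth. Hence $1+|\partial t|^2$ is comparable to $1+\sum_{j\leq r}|z_j|^{-2}$. As $\omega$ is logarithmic, there is a constant $C_1$, independent of $k$, with
$$W_k\leq C_1(1+|\partial t|^2)\qquad\mbox{on }X\setminus H .$$
The function $\Delta t$ is bounded on $X\setminus H$. Adding a positive constant to $t$ only changes the constant in (\ref{bounds}), so we may assume $2|\Delta t|/t\leq c/2$. Put $v=-2\log t-C_2$. If $C_2$ is large enough, then on $X\setminus H$ and for all $k$,
$$\Delta v+c\ \geq\ \frac{2|\partial t|^2}{t^2}+\frac c2\ >\ C_1e^{-C_2}\,\frac{1+|\partial t|^2}{t^2}\ \geq\ W_ke^{v}.$$
The function $v-u_k$ tends to $-\infty$ along $H$, so it attains its maximum at a point of $X\setminus H$. At this point
$$W_ke^v<\Delta v+c\leq\Delta u_k+c=W_ke^{u_k}.$$
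Hence the maximum is negative, and $u_k\geq-2\log t-C_2$.

\smallskip\noindent{\it Step 3: passing to the limit.}
On a compact subset of $\Xo$, the $u_k$ are uniformly bounded and equation (\ref{KW}) does not depend on $k$ for $k$ large. By interior elliptic estimates, a subsequence converges in $\mathcal C^\infty_{\rm loc}(\Xo)$ to a function $u$. It satisfies the bounds in (\ref{bounds}).

Let $h_k=e^{-u_k}h_0$. On $\Xo$, its curvature is $\Theta_k=\alpha+i\ddbar u_k$, which is a smooth form on $X$ cohomologous to $\alpha$. Equation (\ref{KW}) says that the smooth form $S_k=\Theta_k-\psi_k^2\eta_{h_k}$ satisfies $\Lambda S_k=0$. Since $\eta_{h_k}\wedge\eta_{h_k}=0$,
$$-\|S_k\|^2=\int_X\alpha^2\wedge\theta^{m-2}-2\int_X\psi_k^2\,\Theta_k\wedge\eta_{h_k}\wedge\theta^{m-2}.$$
With lemma \ref{bochner}, this becomes
\begin{equation}\label{key}
\|S_k\|^2+2\|\nabla_{h_k}(\psi_k\omega)\|_{h_k}^2+\int_X\alpha^2\wedge\theta^{m-2}=2\|\partial\psi_k\wedge\omega\|_{h_k}^2 .
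\end{equation}
The three terms on the left are non negative, the last one by corollary \ref{reference}. The right-hand side tends to $0$, by lemma \ref{cutoff} and the bound $u_k\leq\max u_+$. So each term on the left tends to $0$. Restricting the first two integrals to compact subsets of $\Xo$ and passing to the limit, we get (\ref{system}). This proves theorem \ref{metric}.\qed

\section{Monodromy and Kodaira dimension}

\subsection{Rational first integrals}

\begin{lemma}\label{firstintegral}
If $\F$ has a non constant rational first integral, then $\Kod L\geq0$.
\end{lemma}

\begin{proof}
Choose a birational morphism $\mu:X'\to X$ from a projective manifold such that $H'=\mu^{-1}(H)$ has normal crossings and $\mu^*\F$ is given by a morphism $g:X'\to\mathcal C$, with connected fibers, onto a smooth curve. Let $L'$ be the saturation of $\mu^*L$ in $\Omega^1_{X'}(\log H')$. It is a {\it psef} line bundle. As $L$ is saturated, $L'$ and $L$ agree outside a subset of codimension $2$ of $X$. By Hartogs' theorem it suffices to prove $\Kod L'\geq0$.

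We have $L'=g^*K_{\mathcal C}+R$, where $R\geq0$ is the zero divisor of $g^*K_{\mathcal C}\to\Omega^1_{X'}(\log H')$. The divisor $R$ lies in fibers, because $dg$ restricts non trivially to any hypersurface dominating $\mathcal C$. Let $B=\sum b_p\,p\geq0$ be the largest $\Q$-divisor on $\mathcal C$ with $g^*B\leq R$. Every fiber then has a component which does not appear in $R-g^*B$.

Take a metric $h$ on $L'$ with {\it psh} weights. Let $w$ be a coordinate on a small disk centered at a point $p\in\mathcal C$. Over the punctured disk, the function
$$-\log h(g^*dw,g^*dw)+b_p\log|w\circ g|^2$$
is {\it psh}. It is constant on the compact connected fibers, so it comes from a subharmonic function of $w$. Near a general point of a component of $g^{-1}(p)$ which does not appear in $R-g^*B$, it differs from a weight of $h$ by a bounded function. Since $g$ is open, the subharmonic function is bounded above near $p$, and it extends across $p$.

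These functions are the weights, in the frames $w^{-b_p}dw$, of a singular metric on $K_{\mathcal C}+B$. Thus $\deg(K_{\mathcal C}+B)\geq0$. It follows that a multiple of $K_{\mathcal C}+B$ has a non zero section: this is clear in genus $0$, and in positive genus both $K_{\mathcal C}$ and $B$ are effective. Since $R-g^*B\geq0$, we get $\Kod L'\geq0$.
\end{proof}

\subsection{A Liouville property}

\begin{lemma}\label{liouville}
Let $V$ be a smooth connected quasiprojective curve. Let $F:\widetilde V\to U^\varepsilon$ be a holomorphic map on its universal covering, equivariant for a representation $\varrho$ of $\pi_1(V)$ by holomorphic isometries. Then $F$ is constant in each of the following cases:
\begin{enumerate}
\item $\varepsilon=0$, $\varrho$ fixes a point of $\C$, and $|dF|=O(|dz/z|)$ at each puncture $z=0$;
\item $\varepsilon=1$, and the image of $\varrho$ is not Zariski dense in $PSL(2,\C)$.
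\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\varrho$ fixes a point of $U^\varepsilon$, which we may take to be $0$. Then $|F|$ is a function on $V$. In both cases $|F|=O(-\log|z|)$ at the punctures. By lemma \ref{removable}, $\log|F|$ extends to a subharmonic function on the compactification of $V$, unless $F=0$. So $|F|$ is constant, and so is $F$.

In case (2), the identity component of the Zariski closure of the image is solvable. After a finite \'etale covering of $V$, $\varrho$ therefore fixes a point of $\mathbb P^1$. It also fixes the reflection of this point in $\partial\D$. So only the case of a fixed point on $\partial\D$ remains. Use the upper half plane model, with this point at $\infty$. The monodromy multiplies the harmonic function $y=\operatorname{Im}F$ by positive constants. Hence $\zeta=\partial\log y$ is a form on $V$, and $d\zeta=\zeta\wedge\overline\zeta$. For $\psi$ real with compact support, Stokes' theorem gives
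$$\|\psi\zeta\|_{L^2}^2=\int_V\psi^2\,i\,d\zeta=-2i\int_V\psi\,\dbar\psi\wedge\zeta\leq2\|\dbar\psi\|_{L^2}\|\psi\zeta\|_{L^2}.$$
Take $\psi=\chi(\log(-\log|z|)-k)$ near each puncture and $\psi=1$ elsewhere. Then $\|\dbar\psi\|_{L^2}^2\leq Ce^{-k}$. Letting $k\to\infty$ gives $\zeta=0$, so $F$ is constant.
\end{proof}

\subsection{Monodromy at infinity}

\begin{definition}
A {\bf test disk} at $x\in X$ is a holomorphic map $\gamma:\D\to X$ with $\gamma(0)=x$, $\gamma(\D\setminus\{0\})\subset\Xo$ and $\gamma^*\omega\not\equiv0$.
\end{definition}

In local coordinates, the germ $z\mapsto x+zv_1+z^2v_2$ defines a test disk for general vectors $v_1,v_2$. Indeed, its position and velocity at a fixed $z\neq0$ can be prescribed freely. The same construction works on a normal crossing compactification of $\Xo$ dominating $X$. So the loop around any boundary component is represented by the boundary of a test disk.

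On a test disk, $\gamma^*\omega$ has at most a simple pole, and no pole if $x\notin H$. By (\ref{weight}) and (\ref{bounds}), near $z=0$,
\begin{equation}\label{density}
\gamma^*\eta=e^{v}|z|^{2a}\,i\,dz\wedge d\overline z,\qquad -2\log(-\log|z|)-C\leq v\leq C,
\end{equation}
where $a\geq-1$ is {\bf rational}, and $a\geq0$ if $x\notin H$.

\begin{lemma}\label{local}
Assume $\varepsilon=1$. The monodromy $T\in\Aut\D$ around a test disk at $x$ is parabolic or of finite order. It is of finite order if $x\notin H$.
\end{lemma}

\begin{proof}
Let $F=f\circ\gamma$, a multivalued map from the punctured disk to $\D$. Follow one branch $F(r)$ along the radius $0<r<1$. By the Schwarz lemma, the hyperbolic distance from $F(r)$ to $T(F(r))$ tends to $0$ with $r$. So $T$ is not hyperbolic. If $x\notin H$, the density in (\ref{density}) is bounded. Then $F(r)$ converges in $\D$ to a fixed point of $T$, and $T$ is not parabolic.

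It remains to treat an elliptic $T$, say $T(w)=e^{2i\pi b}w$ with $0<b<1$. The function $z^{-b}F$ is single valued and $O(|z|^{-b})$, hence holomorphic at $0$. Thus $F$ is $z^{b+l}$ times a unit, for some integer $l\geq0$. The density of $\gamma^*\eta=F^*\varpi_1$ is then comparable to $|z|^{2(b+l-1)}$. By (\ref{density}), $b+l-1=a$, so $b$ is rational.
\end{proof}

\subsection{Consequences of $\Kod L=-\infty$}

A representation of $\pi_1(\Xo)$ {\bf comes from a curve} if it factors through $g_*:\pi_1(\Xo)\to\pi_1^{orb}(\mathcal C)$ for a non constant algebraic morphism $g$ to an orbifold curve $\mathcal C$. The next result holds for every quasiprojective manifold. It is due to Artal Bartolo, Cogolludo-Agust\'{\i}n and Matei \cite{acm}, and we use it in the form given in \cite[Theorem 4.1]{cp}.

\begin{thm}\label{affine}
A representation $\pi_1(\Xo)\to\Aff(\C)$ with Zariski dense image comes from a curve.
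\end{thm}

\begin{prop}\label{dense}
Assume $\Kod L=-\infty$. Then $\rho$ does not come from a curve, $\varepsilon=1$, and the image of $\rho$ is Zariski dense in $PSL(2,\C)$.
\end{prop}

\begin{proof}
We apply lemma \ref{liouville} to the restrictions of $f$ to smooth locally closed algebraic curves in $\Xo$. When $\varepsilon=0$, its growth condition holds by (\ref{density}), or trivially if the curve is tangent to $\F$.

Suppose that $\rho$ factors through $g:\Xo\to\mathcal C$. Every curve in a general fiber of $g$ has trivial monodromy, so $f$ is constant along it. The fibers of $g$ are thus tangent to $\F$, which contradicts lemma \ref{firstintegral}.

Now take a curve which is not tangent to $\F$. Lemma \ref{liouville} shows that $\rho$ is Zariski dense in $PSL(2,\C)$ if $\varepsilon=1$, and that $\rho$ has no fixed point in $\C$ if $\varepsilon=0$.

It remains to exclude $\varepsilon=0$. Suppose that the linear part of $\rho$ has infinite image. Since $\rho$ has no fixed point, its image is not abelian, so it contains a non trivial translation. It is then Zariski dense in $\Aff(\C)$. By theorem \ref{affine}, $\rho$ comes from a curve, which we have ruled out. So the linear part has finite order $l$, and $(df)^{\otimes l}$ is a non zero section of $L^{\otimes l}$ over $\Xo$. Near any point of $X$ we have $df=F\omega$, where $|F|^2=e^{\varphi_0}$ is bounded. The section therefore extends to $X$, contradicting $\Kod L=-\infty$.
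\end{proof}

\section{The morphism to the polydisk quotient}

In this section $\Kod L=-\infty$. Hence $f$ takes values in $\D$ and $\rho$ in $\Aut\D$.

\subsection{Two results from the literature}

The first one is \cite[Theorem 1]{cs}. It holds for every quasiprojective manifold.

\begin{thm}[Corlette--Simpson]\label{CS}
Let $\hat\rho:\pi_1(\Xo)\to SL(2,\C)$ be Zariski dense, with quasi-unipotent monodromy around the boundary components of a normal crossing compactification. Assume that its projectivization does not come from a curve. Then the traces of $\hat\rho$ are algebraic integers, and $\hat\rho$ underlies a polarized complex variation of Hodge structure.
\end{thm}

We use the last property as follows. The polarization is an invariant non degenerate hermitian form on $\C^2$. If it is definite, $\hat\rho$ is conjugate into $SU(2)$. If not, the smallest non zero step of the Hodge filtration is a holomorphic line subbundle on which the form has constant sign. The lines of that sign form a disk in $\mathbb P^1$. So a conjugate of $\hat\rho$ takes values in $SU(1,1)$ and admits an equivariant holomorphic map $\Xt\to\D$, the {\bf period map}.

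The second statement gathers classical theorems of Borel and Harish-Chandra \cite{bhc}, Baily and Borel \cite{bb}, and Borel \cite{bo}.

\begin{thm}\label{arith}
Let $\mathcal A$ be a quaternion algebra over a totally real number field, split at exactly $n\geq1$ real places. Let $\mathfrak O$ be an order of $\mathcal A$, and let $\Gamma\subset(\Aut\D)^n$ be the image of the group of elements of $\mathfrak O$ of reduced norm $1$.
\begin{enumerate}
\item $\Gamma$ is an irreducible lattice, and it projects injectively to each factor.
\item For $\Gamma'\subset\Gamma$ of finite index, the Baily--Borel compactification of $\HH'=\D^n/\Gamma'$ is a normal projective variety, obtained by adding finitely many points. The map $\HH'\to\HH$ extends to a morphism of the compactifications.
\item Assume $\Gamma'$ torsion free. Let $Y$ be a projective manifold and $E\subset Y$ a normal crossing divisor. Every holomorphic map $Y\setminus E\to\HH'$ extends to a morphism from $Y$ to the compactification of $\HH'$.
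\end{enumerate}
\end{thm}

\subsection{Construction of the lattice}

\begin{prop}\label{lattice}
There are a lattice $\Gamma$ as in theorem \ref{arith}, a representation $(\rho_1,\dots,\rho_n):\pi_1(\Xo)\to\Gamma$ and an equivariant holomorphic map $(f_1,\dots,f_n):\Xt\to\D^n$, with $\rho_1=\rho$ and $f_1=f$.
\end{prop}

\begin{proof}
We first lift $\rho$. Let $\omega$ generate $L$ on the whole of $\Xo$. As $df/\omega$ does not vanish, there is a holomorphic function $y$ on $\Xt$ with $y^{-2}=df/\omega$. A deck transformation which changes $f$ into $(a_1f+a_2)/(a_3f+a_4)$, with $a_1a_4-a_2a_3=1$, changes $y$ into $\pm(a_3f+a_4)y$. So the monodromy of the vector $(fy,y)$ is a lift $\hat\rho:\pi_1(\Xo)\to SU(1,1)$ of $\rho$.

By lemma \ref{local} and proposition \ref{dense}, $\hat\rho$ satisfies the assumptions of theorem \ref{CS}. So does $\sigma\circ\hat\rho$, for every field automorphism $\sigma$ of $\C$.

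Let $G$ be the image of $\hat\rho$. It is finitely generated and its traces are algebraic integers, so they generate a number field $\Bbbk$. Let $\mathcal A$ be the $\Bbbk$-span of $G$ in $M_2(\C)$, and $\mathfrak O$ its span over the ring of integers $\mathcal O_\Bbbk$. Then $\mathcal A$ is a quaternion algebra and $\mathfrak O$ is an order, by the following standard argument (see \cite[\S3.2]{mr}). The irreducible group $G$ contains a basis of $M_2(\C)$. The dual basis for the trace form lies in the $\Bbbk$-span of this basis, and $G$ lies in the $\mathcal O_\Bbbk$-span of the dual basis.

Extend each embedding of $\Bbbk$ in $\C$ to an automorphism $\sigma$ of $\C$. By theorem \ref{CS}, $\sigma(G)$ is conjugate into $SU(2)$ or $SU(1,1)$. Its traces are real, so $\Bbbk$ is totally real. Its real span is $\mathcal A\otimes_{\Bbbk,\sigma}\R$. This is the algebra of Hamilton's quaternions in the first case, and is isomorphic to $M_2(\R)$ in the second.

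Let $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_n$ be the embeddings of the second kind. Put $\rho_1=\rho$ and $f_1=f$. For $j\geq2$, let $f_j$ be the period map of a suitable conjugate of $\sigma_j\circ\hat\rho$, and let $\rho_j$ be the projectivization of this conjugate. These conjugates provide the splittings of $\mathcal A$ which we use to define $\Gamma$. Since $G$ consists of elements of $\mathfrak O$ of norm $1$, $(\rho_1,\dots,\rho_n)$ takes values in $\Gamma$.
\end{proof}

Passing to the quotient, we get a holomorphic map $\Psi:\Xo\to\HH=\D^n/\Gamma$. Since $f_1=f$, it pulls the first tautological foliation $\mathcal G$ back to $\F$.

\subsection{Extension through the boundary}

\begin{prop}\label{extension}
The map $\Psi$ extends to a morphism $X\to\HB$, and $\Psi(X\setminus H)\subset\HH$.
\end{prop}

\begin{proof}
By Selberg's lemma, $\Gamma$ has a torsion free normal subgroup $\Gamma'$ of finite index. Its preimage in $\pi_1(\Xo)$ defines a finite Galois \'etale covering $Y^\circ\to\Xo$. Let $X_1$ be the normalization of $X$ in $Y^\circ$. Let $Y\to X_1$ be a projective resolution, isomorphic over $Y^\circ$, such that $E=Y\setminus Y^\circ$ is a normal crossing divisor. Denote by $\pi:Y\to X$ the projection. By theorem \ref{arith}, the lift $Y^\circ\to\HH'=\D^n/\Gamma'$ of $\Psi$ extends to a morphism $\Phi$ from $Y$ to the compactification of $\HH'$.

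We claim that {\it $\Phi$ contracts every irreducible curve $Z\subset Y$ which $\pi$ maps to a point $x$.} The boundary of $\HH'$ is finite, so we may assume that $Z$ meets $Y_0=\Phi^{-1}(\HH')$. On $Y_0$, $\Phi$ has local holomorphic lifts $(F_1,\dots,F_n)$ to $\D^n$, and $F_1^*\varpi_1=\pi^*\eta$ outside $E$.

Near $x$, consider the function $\phi=\phi_0+u$, with $\phi_0$ as in (\ref{weight}). On $\Xo$ we have $i\ddbar\phi=\eta\geq0$ by (\ref{system}). As $\phi$ is bounded above, it extends to a {\it psh} function on a neighborhood of $x$. Near a point of $Z\cap Y_0$, the function
$$\phi\circ\pi+2\log(1-|F_1|^2)$$
is pluriharmonic outside $E$. By (\ref{bounds}), its absolute value obeys the bound of lemma \ref{removable}. So it agrees outside $E$ with a pluriharmonic function $v$ defined across $E$. The {\it psh} functions $\phi\circ\pi$ and $v-2\log(1-|F_1|^2)$ are equal almost everywhere, hence everywhere. Thus $\phi\circ\pi$ is a smooth potential of $F_1^*\varpi_1$. It is constant on $Z$, so $F_1$ is constant along $Z$.

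Let $V$ be the normalization of $Z\cap Y_0$. The image of $\pi_1(V)$ in $\Gamma'$ fixes a point of the first factor $\D$. Since $\Gamma$ projects injectively to this factor, the image is abelian. By lemma \ref{liouville}, every $F_j$ is constant along $V$. This proves the claim.

The fibers of $Y\to X_1$ are connected and projective, so $\Phi$ is constant on them. As $X_1$ is normal, $\Phi$ factors through $X_1$. The induced morphism $X_1\to\HB$ is invariant under the Galois group, because it is so on $Y^\circ$. It therefore descends to the quotient $X$, where it extends $\Psi$.

Finally, let $x\notin H$ and let $\gamma$ be a test disk at $x$. By lemma \ref{local}, its monodromy under $\rho_1$ has finite order $l$. By injectivity of the first projection, its monodromy in $\Gamma$ has order $l$ too. Hence $z\mapsto\Psi(\gamma(z^l))$ lifts to a holomorphic map from the punctured disk to $\D^n$. By the Riemann extension theorem and the maximum principle, the lift extends to $0$ with a value in $\D^n$. So $\Psi(x)\in\HH$.
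\end{proof}

\subsection{Proof of theorems \ref{main} and \ref{mainlog}}

Propositions \ref{lattice} and \ref{extension} give an irreducible arithmetic lattice $\Gamma\subset(\Aut\D)^n$ and a morphism $\Psi:X\to\HB$ with $\F=\Psi^*\mathcal G$ and $\Psi(X\setminus H)\subset\HH$. If $n$ were equal to $1$, then $\HB$ would be a projective curve and $\F$ would have a rational first integral. Lemma \ref{firstintegral} forbids this, so $n\geq2$. This proves theorem \ref{mainlog}, and theorem \ref{main} is the case $H=\emptyset$.\qed

\end{document}
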